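\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\rd}{\mathrm d}
\newcommand{\de}{\,\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\CH}{\mathcal H}
\newcommand{\CR}{\mathcal R}
\newcommand{\CP}{\mathcal P}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\RW}{\mathrm W}
\newcommand{\RL}{\mathrm L}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}

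\title[Steklov eigenvalues and the longest boundary component]{Isoperimetric inequalities for higher Steklov eigenvalues and the longest boundary component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In genus zero, the supremum of the $k$-th perimeter-normalised Steklov eigenvalue is $2\pi k$ if the boundary is connected, and $8\pi k$ in general. We study the supremum $\Sigma_k(\eta)$ over surfaces on which one boundary component carries at least a fraction $\eta$ of the length. We prove that $\Sigma_k(\eta)\ge k\Phi(\eta)$ for an explicit function $\Phi$, obtained by gluing a spherical cap to a catenoid, and that equality holds for every $\eta$ when $k\le3$. For all $k$, and uniformly in $k$, we prove that $\Sigma_k(\eta)/k=8\pi-(16\pi+o(1))\eta^2\log(1/\eta)$ as $\eta\to0$. Consequently, for every Steklov eigenvalue, maximising sequences of planar domains of fixed perimeter shrink to a point. The main tools are a calibration on pairs of points of the sphere and a matrix version of Hersch's renormalisation.
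\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact, connected, orientable Riemannian surface with smooth nonempty boundary. The Steklov problem
\[
\Delta_g u=0\ \text{ in }M,\qquad \del_n u=\sigma u\ \text{ on }\del M
\]
has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\dots\nearrow\infty$, which we normalise as
\[
\bar\sigma_k(M,g):=\sigma_k(M,g)\,\CH^1(\del M).
\]
All surfaces in this paper have genus zero.

When $\del M$ is connected, $\bar\sigma_k\le2\pi k$. This is due to Weinstock \cite{We} for $k=1$ and to Hersch--Payne--Schiffer \cite{HPS} in general, and it is sharp by Girouard--Polterovich \cite{GP}. For arbitrary boundaries, Kokarev \cite{Ko} proved that $\bar\sigma_1\le8\pi$. Girouard--Karpukhin--Lagac\'e \cite{GKL} then showed that the supremum of $\bar\sigma_k$ is $8\pi k$, even among planar domains. Their upper bound rests on the inequality of Karpukhin--Nadirashvili--Penskoi--Polterovich \cite{KNPP} for Laplace eigenvalues on the sphere. See \cite{CGGS} for a survey and \cite{Vi} for recent results in higher dimensions.

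The surfaces that approach $8\pi k$ in \cite{GKL} have many short boundary components. To describe the passage from $2\pi k$ to $8\pi k$, we set for $0<\eta\le1$
\[
\Sigma_k(\eta):=\sup\big\{\bar\sigma_k(M,g):\ \del M\text{ has a component of length}\ge\eta\,\CH^1(\del M)\big\}.
\]
This function is nonincreasing, and $\Sigma_k(1)=2\pi k$. For $k=1$, \cite[Theorem 2.1]{GKL} bounds the defect $8\pi-\Sigma_1(\eta)$ from below by a quantity that is exponentially small in $1/\eta$. Also for $k=1$, Karpukhin--Stern \cite{KS} showed that the optimal defect with $b$ boundary components is of order $\log b/b$. Stability estimates for Laplace eigenvalues are obtained in \cite{KNPS}, and a different interpolation, between the inequalities of Weinstock and Szeg\H o, is found in \cite{FL}.

\subsection{Optimal isoperimetric inequalities}

For $t\in\R$, let $w=w(t)$ be the unique positive solution of
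\begin{equation}\label{eq:w}
\coth w-w=t+\sinh t\cosh t,
\end{equation}
and put
\[
I(t):=4\pi(1+\tanh t),\qquad B(t):=2\pi\tanh w .
\]
As $t$ runs over $\R$, $I$ increases from $0$ to $8\pi$ and $B$ decreases from $2\pi$ to $0$. Hence
\begin{equation}\label{eq:Phi}
\Phi\left(\frac{B(t)}{I(t)+B(t)}\right):=I(t)+B(t)
\end{equation}
defines a function on $(0,1)$, which extends continuously by $\Phi(0)=8\pi$ and $\Phi(1)=2\pi$.

\begin{theorem}\label{thm:exact}
For every $k\ge1$ and $\eta\in(0,1)$, one has $\Sigma_k(\eta)\ge k\Phi(\eta)$. If $k\le3$, then
\[
\Sigma_k(\eta)=k\Phi(\eta).
\]
\end{theorem}

For example, $t=0$ gives $\eta\approx0.294$ and $\Phi(\eta)\approx17.80$. The extremal configuration then consists of $k$ copies of a hemisphere glued to one half of the critical catenoid of \cite{FS}.

\subsection{Quantitative isoperimetric bounds for all eigenvalues}

\begin{theorem}\label{thm:asymp}
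As $\eta\to0$, uniformly in $k\ge1$,
\[
\frac{\Sigma_k(\eta)}{k}=8\pi-\big(16\pi+o(1)\big)\,\eta^2\log\frac1\eta .
\]
\end{theorem}

The next statement extends the collapse phenomenon of \cite[Theorem 1.9]{GKL} from $k=1$ to all $k$, and replaces its exponential rate by a polynomial one.

\begin{cor}\label{cor:planar}
There is an absolute constant $c>0$ with the following property. Let $\Omega\subset\R^2$ be a smooth bounded domain of perimeter $L$, and let $\delta=\diam(\Omega)/L$. Then for every $k\ge1$,
\[
\bar\sigma_k(\Omega)\le k\big(8\pi-c\,\delta^2\log(1/\delta)\big).
\]
In particular, if the perimeter is fixed and $\bar\sigma_k(\Omega_n)\to8\pi k$, then $\diam(\Omega_n)\to0$. For $k\le3$ one also has $\bar\sigma_k(\Omega)\le k\Phi\big(2\sqrt{\pi\Area(\Omega)}/L\big)$.
\end{cor}

\begin{remark}
We do not prove that $\Sigma_k(\eta)=k\Phi(\eta)$ for $k\ge4$. In that range we obtain the lower bound and the agreement of the two defects to leading order as $\eta\to0$. The restriction $k\le3$ is used only in the dimension count of Lemma \ref{lem:BU}.
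\end{remark}

\subsection{Trial maps}

Let $R\ge1$. An \emph{$R$-trial map} is a Lipschitz map $u:\overline\D\to\R^N$ with $|u|\ge1$ everywhere and $|u|=R$ on $\del\D$. With $w$ as in \eqref{eq:w}, set
\[
R(t):=\frac{\cosh^2w}{\sinh w\,\cosh^2t},\qquad E(t):=I(t)+R(t)^2B(t).
\]
We will see that $R(t)>1$. All our upper bounds follow from the next result.

\begin{theorem}\label{thm:trial}
Let $\nu_1,\dots,\nu_k$ be finite signed measures without atoms on $\overline\D$ which define bounded functionals on $\RW^{1,2}(\D)$. Assume that $\nu_1$ is positive and nonzero.
\begin{enumerate}
\item If $k\le3$, then for every $t\in\R$ there is an $R(t)$-trial map $u$ such that $\int u\de\nu_j=0$ for all $j$ and $\int_\D|\rd u|^2\le kE(t)$.
\item For every $k$ and every small $\eps>0$, there are $(1+\eps)$-trial maps $u_n$ such that $\int u_n\de\nu_j\to0$ for all $j$ and
\begin{equation}\label{eq:trialasymp}
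\int_\D|\rd u_n|^2\le k\Big(8\pi+\big(4\pi+o(1)\big)\frac{\eps^2}{\log(1/\eps)}\Big).
\end{equation}
The smallness threshold is absolute, and the term $o(1)$ depends only on $\eps$.
\end{enumerate}
\end{theorem}

\subsection{Plan of the paper and strategy}

Section \ref{sec:applications} derives the upper bounds from Theorem \ref{thm:trial}. Section \ref{sec:model} describes the extremal surface.

Section \ref{sec:rational} proves the first part of Theorem \ref{thm:trial}. The two constraints on $|u|$ are not both preserved by M\"obius transformations of the target, so Hersch's argument \cite{He} does not apply. We instead evaluate a rational map at $z$ and at $1/\bar z$, and combine the two values nonlinearly. A closed two-form, in the spirit of Hilbert's invariant integral, bounds the energy by a multiple of the degree.

Section \ref{sec:matrix} proves the second part. We replace Hersch's M\"obius transformations by the automorphisms of a matrix ball, which are classical in operator theory \cite{SF}, and use a form of Simon's monotonicity formula \cite{Si} with a moving centre. We do not use \cite{KNPP}, and the argument gives a short proof of the inequality established there.

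The lower bounds are proved in Section \ref{sec:hom} by the homogenisation method of \cite{GHL,GKL}.

\subsection{Notation}

We write $\D$ for the open unit disk. The sphere $\Sp\subset\R^3$ is identified with $\C\cup\{\infty\}$ by an orientation-preserving stereographic projection, so that the antipodal map is $\zeta\mapsto-1/\bar\zeta$. For a matrix, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt norm. Constants denoted by $C_\theta$ depend only on $\theta$.

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:exact} and \ref{thm:asymp}]
Let $\mathcal C$ be a component of $\del M$ of length at least $\eta\CH^1(\del M)$. Capping off the other components and uniformising, we embed $M$ conformally in $\overline\D$ with $\mathcal C=\del\D$. Let $\mu$ be the length measure of $g$ on $\del M$, and let $f_0=\mathrm{const}>0,f_1,\dots,f_{k-1}$ be the first Steklov eigenfunctions, orthonormal in $\RL^2(\mu)$. By the trace theorem, the measures $\nu_j=f_{j-1}\mu$ satisfy the hypotheses of Theorem \ref{thm:trial}.

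By conformal invariance of the energy, every $R$-trial map satisfies
\[
\sigma_k\Big(\int|u|^2\de\mu-\sum_{j=1}^k\Big|\int u\de\nu_j\Big|^2\Big)\le\int_\D|\rd u|^2,
\]
while $\int|u|^2\de\mu\ge\big(1+(R^2-1)\eta\big)\CH^1(\del M)$.

For $k\le3$, choose $t$ with $\eta=B/(I+B)$. Then $E=\Phi(\eta)\big(1+(R^2-1)\eta\big)$, so Theorem \ref{thm:trial}(1) gives $\bar\sigma_k\le k\Phi(\eta)$.

For general $k$, Theorem \ref{thm:trial}(2) with $\eps=2\eta\log(1/\eta)$ gives
\[
\Big(1+4\eta^2\log\frac1\eta\Big)\frac{\bar\sigma_k}k\le8\pi+\big(16\pi+o(1)\big)\eta^2\log\frac1\eta ,
\]
which is the required bound.
\end{proof}

The lower bound in Theorem \ref{thm:asymp} follows from the one in Theorem \ref{thm:exact}. Indeed, as $t\to\infty$, \eqref{eq:w} gives $\coth w=\frac14e^{2t}+t+O(e^{-2t})$. Therefore
\[
B=8\pi e^{-2t}-32\pi te^{-4t}+O(e^{-4t}),\qquad I=8\pi-8\pi e^{-2t}+O(e^{-4t}).
\]
Thus $\eta\sim e^{-2t}$ and $8\pi-\Phi(\eta)\sim16\pi\eta^2\log(1/\eta)$.

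\begin{proof}[Proof of Corollary \ref{cor:planar}]
The outer boundary of $\Omega$ has length at least $2\diam(\Omega)$, so $\delta\le1/2$ and $\bar\sigma_k(\Omega)\le\Sigma_k(\delta)$. Theorem \ref{thm:asymp} gives the first claim for $\delta$ below an absolute threshold, and the monotonicity of $\Sigma_k$ gives it for the remaining $\delta$. The last claim follows from Theorem \ref{thm:exact} and the isoperimetric inequality.
\end{proof}

\section{The extremal surface}\label{sec:model}

Fix $t\in\R$ and put $\tau=\sech^2t$, $\lambda=1/\sinh w$ and $r_0=w+t$. Equation \eqref{eq:w} reads
\begin{equation}\label{eq:r0}
\coth w=r_0+\tfrac12\sinh2t .
\end{equation}
We have $r_0>1/2$. For $t\le0$ this is clear from \eqref{eq:r0}. If $t>0$ and $r_0\le1/2$, then $w,t<1/2$, so the left side of \eqref{eq:r0} exceeds $2$ and the right side does not.

Define $U=(f,h):[0,\infty)\to\R^2$ by
\[
U(r)=\begin{cases}\tau\big(\cosh(w-r),\ \coth w-r\big)&\text{for } r\le r_0,\\
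(\sech\xi,\ \tanh\xi),\quad\xi=w+2t-r,&\text{for } r\ge r_0.\end{cases}
\]
This is the profile of a piece of catenoid followed by a cap of the unit sphere. A dot will denote $\rd/\rd r$. Both formulas give $U(r_0)=(\sech t,\tanh t)$ and $\dot U(r_0)=\tau(\sinh t,-1)$, so $U$ is $\mathrm C^1$. With $V=2f^2\mathbf 1_{\{r>r_0\}}$, one has
\begin{equation}\label{eq:ode}
|\dot U|=f,\qquad\ddot f=(1-V)f,\qquad\ddot h=-Vh,\qquad\dot U(0)=-\tanh w\;U(0).
\end{equation}
Moreover $U(0)=\tau\cosh w\,(1,\lambda)$, so that $|U(0)|=R$.

On $[0,r_0]$, the function $U\cdot\dot U$ has derivative $2f^2$ and vanishes at $r_0$. Hence $|U|\ge1$, $R>1$, and $\int_0^{r_0}2f^2=R^2\tanh w$. On the cap, $f^2=-\dot h$. Consequently
\begin{equation}\label{eq:K}
K:=\int_0^\infty2f^2\de r=R^2\tanh w+2(1+\tanh t)=\frac E{2\pi}.
\end{equation}

In the coordinates $z=e^{-r+i\vartheta}$ on $\overline\D$, let
\[
\mu_t:=V\de r\de\vartheta+\tanh w\de\vartheta|_{\del\D}.
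\]
Its interior part has mass $I$ and a bounded density with compact support in $\D$. Its boundary part has mass $B$.

\begin{lemma}\label{lem:poincare}
If $u\in\RW^{1,2}(\D)$ and $\int u\de\mu_t=0$, then $\int u^2\de\mu_t\le\int_\D|\nabla u|^2$.
\end{lemma}

\begin{proof}
We may take $u$ smooth and treat each Fourier coefficient $\varphi(r)$ separately. Let $m=V\de r+\tanh w\,\delta_0$. For nonzero frequencies $\varphi$ decays at infinity, and \eqref{eq:ode} gives
\[
\int(\dot\varphi^2+\varphi^2)\de r-\int\varphi^2\de m=\int(\dot\varphi-\varphi\dot f/f)^2\de r\ge0.
\]

For frequency zero, \eqref{eq:ode} gives $\int_{[0,\rho]}h\de m=-\int_{(\rho,\infty)}h\de m=|\dot h(\rho)|$. Since $h$ decreases, the Cauchy--Schwarz inequality yields, for $r<r'$,
\[
(\varphi(r)-\varphi(r'))^2\le(h(r)-h(r'))\int_r^{r'}\frac{\dot\varphi^2}{|\dot h|}\de\rho .
\]
Integrating over $\{r<r'\}$ against $m\otimes m$ and using $\int\varphi\de m=0$, we obtain $\int\varphi^2\de m\le\int\dot\varphi^2\de r$.
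\end{proof}

The calibration of the next section is built from
\[
G(r)=(G_1,G_2):=\int_0^r2fU .
\]
By \eqref{eq:ode}, $G_2=2(h\dot f-f\dot h)$. In particular, $G=(K-2-2h,\,2f)$ for $r\ge r_0$. From now on we write $C=\cosh r$ and $S=\sinh r$.

\begin{lemma}\label{lem:ineq}
For all $r\ge0$,
\[
\mathcal N(r):=S(CG_1+\lambda G_2)-S^2|U|^2-(Ch-\lambda f)^2\ge0 .
\]
\end{lemma}

\begin{proof}
\emph{The catenoid, $r\le r_0$.} Here $Ch-\lambda f=\tau(S-rC)$ and
\[
G_1=\tau^2\big(r+S\cosh(2w-r)\big),\qquad G_2=2\tau^2\big(\lambda S+r\sinh(w-r)\big).
\]
Using $C\cosh(2w-r)=\sinh^2w+\cosh^2(w-r)$ and $\lambda\sinh(w-r)=C-S\coth w$, we find
\[
\tau^{-2}\mathcal N=S^2(\lambda-\lambda^{-1})^2+\tfrac52r\sinh2r-r^2\cosh2r .
\]
By concavity, $\frac52\tanh2r\ge r$ on $[0,2]$, which settles the case $r\le2$.

Suppose that $2<r\le r_0$. Since $r^2\cosh2r\le2r^2S^2+\frac52r\sinh2r$, it suffices to show that $|\lambda-\lambda^{-1}|\ge\sqrt2\,r_0$. This follows once $\max(\lambda,\lambda^{-1})\ge1.8\,r_0$. If $t\le0$, then $\lambda^{-1}\ge\sinh r_0\ge1.8\,r_0$. If $t>0$, then $\coth w>2$ by \eqref{eq:r0}, so $w<0.55$ and $2t>r_0+0.9$. Hence $\sinh2t>e^{0.9}\sinh r_0>4r_0$, and $\lambda\ge\coth w-1>3r_0-1>1.8\,r_0$.

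\smallskip
\emph{The cap, $r\ge r_0$.} With $p=\tanh r$ and $v=h-\lambda f/C$, we have
\[
C^{-2}\mathcal N=(K-2)p-(p+v)^2 .
\]
As $r_0>1/2$, we have $2/5<p<1$, and so $\max(p,1-p)^2\le p$. It therefore suffices to prove that $K\ge3$ and $-1\le v\le0$.

Let $T=|\tanh t|$. By \eqref{eq:K}, $K\ge2+2\tanh t+(\tau\cosh w)^2$. If $t\ge0$, this is at least $2+2T+(1-T^2)^2\ge3$. If $t<0$, then \eqref{eq:w} gives $w\ge1+2|t|$. Thus $\tau\cosh w\ge1+T$ and $K\ge2-2T+(1+T)^2\ge3$.

The sign of $v$ is that of $C\sinh\xi-\lambda$. This function decreases, because $2C\sinh\xi=\sinh(\xi+r)+\sinh(\xi-r)$ and $\xi+r$ is constant. At $r_0$ we have $Cv=\tau(S-rC)\le0$. Hence $v\le0$.

Finally, $v\ge-1$ is equivalent to $\lambda\le Ce^{\xi}$. This holds if $2\lambda\le e^{w+2t}$, that is, if $e^{2r_0}\ge e^{2t}+4$. Were this false, we would have
\[
\coth w=1+\frac{2e^{2t}}{e^{2r_0}-e^{2t}}>1+\tfrac12e^{2t}.
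\]
Then \eqref{eq:r0} gives $2r_0>2+\cosh2t$, so $e^{2r_0}>7(1+\cosh2t)>e^{2t}+4$, a contradiction.
\end{proof}

\section{Trial maps from rational functions}\label{sec:rational}

\subsection{A map on pairs of points}

Put $D=(C^2+\lambda^2)^{1/2}$. Define an angle $\alpha\in[0,\pi/2)$ and an orthonormal frame of $\R^2$ by
\[
\sin\alpha=S/D,\qquad\epsilon_1=(C,\lambda)/D,\qquad\epsilon_2=J\epsilon_1=(-\lambda,C)/D,
\]
where $J$ is the rotation by $\pi/2$. Write $c=\cos\alpha$, $s=\sin\alpha$, and decompose $\mathbf i:=(1,0)=i_1\epsilon_1+i_2\epsilon_2$. Differentiation gives
\begin{equation}\label{eq:frame}
\dot\alpha=c\,i_1>0,\qquad\dot\epsilon_j=s\,i_2\,J\epsilon_j .
\end{equation}
We use $\alpha$ as the variable, denote $\rd/\rd\alpha$ by a prime, and write
\[
U=a_1\epsilon_1+a_2\epsilon_2,\qquad G=\gamma_1\epsilon_1+\gamma_2\epsilon_2 .
\]
For large $r$ these coefficients and $\alpha$ are analytic functions of $e^{-r}$ near $0$, and $c$ has a simple zero there. Thus $a_j,\gamma_j\in\mathrm C^1[0,\pi/2]$. At the endpoints,
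\begin{equation}\label{eq:ends}
\begin{aligned}
&a_1(0)=R,\qquad a_2(0)=0,\qquad\gamma_1=O(\alpha),\qquad\gamma_2=O(\alpha^2),\\
&a_1(\pi/2)=0,\qquad\gamma_1(\pi/2)=K.
\end{aligned}
\end{equation}
The estimate on $\gamma_2$ holds because $\dot G(0)$ is parallel to $\epsilon_1(0)$.

Two points $x\ne\pm y$ of $\Sp$ can be written uniquely as
\begin{equation}\label{eq:xy}
x=c\,e_1-s\,e_2,\qquad y=c\,e_1+s\,e_2,
\end{equation}
with $\alpha\in(0,\pi/2)$ and $e_1,e_2$ orthonormal. Define
\[
F(x,y):=a_1(\alpha)e_1+a_2(\alpha)e_2 .
\]
As functions of $(x,y)$, we have $|\rd\alpha|=O(1)$, $|\rd e_1|=O(1/c)$ and $|\rd e_2|=O(1/s)$. By \eqref{eq:ends}, $F$ extends to a Lipschitz, $SO(3)$-equivariant map $\Sp\times\Sp\to\R^3$ with $|F|\ge1$ and $F(x,x)=Rx$. Therefore, for every rational map $\phi$,
\[
u_\phi(z):=F\big(\phi(z),\phi(1/\bar z)\big)
\]
is an $R$-trial map.

\subsection{The calibration}

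\begin{prop}\label{prop:calib}
For every rational map $\phi$, one has $\int_\D|\rd u_\phi|^2\le E\deg\phi$.
\end{prop}

\begin{proof}
We may assume that $d=\deg\phi\ge1$. Put $x=\phi(z)$ and $y=\phi(1/\bar z)$. The first is holomorphic and the second antiholomorphic, so the real analytic set $\{x=y\}$ has measure zero.

Write $\phi=P/Q$ in lowest terms, and let $P^*(z)=z^d\overline{P(1/\bar z)}$, and likewise for $Q^*$. The antipode of $y$ is the holomorphic map $-Q^*/P^*$. It meets $x$ exactly at the zeros of $PP^*+QQ^*$. On $\del\D$ this polynomial equals $z^d(|P|^2+|Q|^2)$, so it has $d$ zeros in $\D$, counted with multiplicity.

\smallskip
\emph{A pointwise inequality.} On $\{x\ne\pm y\}$, use \eqref{eq:xy} and put
\[
n=e_1\times e_2,\qquad\omega_0=e_2\cdot\rd e_1,\qquad\omega_j=n\cdot\rd e_j=:*Z_j\quad(j=1,2).
\]
The Cauchy--Riemann equations for $x$ and $y$ are
\[
cZ_1-sZ_2=\omega_0-\rd\alpha,\qquad cZ_1+sZ_2=-\omega_0-\rd\alpha .
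\]
Equivalently, $\rd\alpha=-cZ_1$ and $\omega_0=-sZ_2$. The structure equations are $\rd\omega_1=\omega_0\wedge\omega_2$ and $\rd\omega_2=-\omega_0\wedge\omega_1$. Set
\[
\Theta:=-\gamma_1(\alpha)\,\omega_1-\gamma_2(\alpha)\,\omega_2 .
\]
Identifying two-forms with their densities, we obtain
\begin{align*}
\rd\Theta&=c\gamma_1'|Z_1|^2+(c\gamma_2'-s\gamma_2)\langle Z_1,Z_2\rangle+s\gamma_1|Z_2|^2,\\
|\rd u_\phi|^2&=|ca_1'Z_1-sa_2Z_2|^2+|ca_2'Z_1+sa_1Z_2|^2+|a_1Z_1+a_2Z_2|^2 .
\end{align*}
Hence $\rd\Theta-|\rd u_\phi|^2=\sum_{i,j}\mathcal Q(\epsilon_i,\epsilon_j)\langle Z_i,Z_j\rangle$, where $\mathcal Q$ is the symmetric bilinear form on $\R^2$ given by
\[
\mathcal Q(X,X)=\delta_XG\cdot X-|\delta_XU|^2-(U\cdot X)^2 .
\]
Here, for $X=X_1\epsilon_1+X_2\epsilon_2$, we have put $\delta_XU=cX_1(a_1'\epsilon_1+a_2'\epsilon_2)+sX_2JU$, and similarly for $G$.

By \eqref{eq:frame}, $\delta_{\mathbf i}=\rd/\rd r$, while $\delta_{\epsilon_2}=sJ$. Since $\dot G=2fU$, $|\dot U|=f$ and $G_2=-2\dot U\cdot JU$, we get
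\begin{align*}
\mathcal Q(\mathbf i,\mathbf i)&=2f^2-f^2-f^2=0,\\
2\mathcal Q(\mathbf i,\epsilon_2)&=\dot G\cdot\epsilon_2-sG_2-2s\,\dot U\cdot JU-2f\,U\cdot\epsilon_2=0,\\
\mathcal Q(\epsilon_2,\epsilon_2)&=s\gamma_1-s^2|U|^2-a_2^2=D^{-2}\mathcal N .
\end{align*}
The vectors $\mathbf i,\epsilon_2$ form a basis, so $\mathcal Q\ge0$ by Lemma \ref{lem:ineq}. Thus $|\rd u_\phi|^2\le\rd\Theta$.

\smallskip
\emph{Integration.} Let $\chi_\delta(\alpha)$ equal $0$ for $\alpha\le\delta$ and $1$ for $\alpha\ge2\delta$, and be linear in between. It vanishes near $\del\D$. By \eqref{eq:ends}, $|\Theta|=O(\alpha)$ for small $\alpha$, so
\[
\int|\rd\chi_\delta\wedge\Theta|=O\big(\Area\{\delta<\alpha<2\delta\}\big)\xrightarrow{\delta\to0}0 .
\]

Let $z_0\in\D$ be a zero of order $m$ of $PP^*+QQ^*$. Near $z_0$, the leading Taylor term of the vector $x+y$ is the image of $(z-z_0)^m$ under a linear isomorphism $\C\to x(z_0)^\perp$. Hence $\omega_1=O(|z-z_0|^{-1})$, and its integrals over small circles about $z_0$ tend to $\pm2\pi m$. The form $\omega_2$ is bounded there, and $\gamma_1\to K$.

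Applying Stokes' theorem to $\chi_\delta\Theta$ outside these circles and passing to the limit gives $\int_\D|\rd u_\phi|^2\le2\pi Kd=Ed$.
\end{proof}

\subsection{Orthogonality}

Let $\CR_d$ be the manifold of rational maps of degree $d$, which has real dimension $4d+2$. The union $\CR_{\le k}$, with the topology of convergence in measure, is compact. Indeed, it is a quotient of the projective space of pairs of polynomials of degree at most $k$, and convergence of such pairs implies locally uniform convergence of their ratios off a finite set. The subset $\CR_k$ is open and carries its usual topology.

The group $SO(3)$ acts by composition on the left, freely on nonconstant maps. We call a map $\CR_{\le k}\to(\R^3)^N$ \emph{tame} if it is continuous, equivariant, and locally Lipschitz on each $\CR_d$.

\begin{lemma}\label{lem:BU}
If $k\le3$, every tame map $\Psi:\CR_{\le k}\to(\R^3)^k$ has a zero.
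\end{lemma}

\begin{proof}
\emph{Step 1: a degree.} Let
\[
\CP=\Big\{\sum_{j=1}^k\frac{\varrho_j}{z-p_j}:\ \varrho_j>0,\ p_j\in\C\text{ distinct}\Big\}.
\]
This is a submanifold of $\CR_k$ of dimension $3k$, and it is closed in $\CR_k$. Indeed, along a sequence in $\CP$ that converges in $\CR_k$, the poles and $\sum\varrho_j$ stay bounded. The limit then has the same form with $\varrho_j\ge0$, and its degree forces it to lie in $\CP$.

Thus, for a continuous map $\CR_{\le k}\to\R^{3k}$ without zeros on $\CR_{\le k-1}$, the restriction to $\CP$ has a mod $2$ degree over $0$. This degree is invariant under homotopies without zeros on $\CR_{\le k-1}$.

\smallskip
\emph{Step 2: a model of odd degree.} Let $\langle\psi\rangle\in\R^3$ be the mean of $\psi:\Sp\to\Sp$ for the round measure. Fix distinct points $q_1,\dots,q_k\in\C$ and define the tame map
\[
\Psi^\delta(\phi)=\big(\langle\phi(q_j+\delta\,\cdot)\rangle\big)_{j\le k}.
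\]
Suppose that $\delta\to0$ along a sequence and that $\Psi^\delta(\phi_\delta)=0$. Along a subsequence, $\phi_\delta(q_j+\delta\,\cdot)\to\psi_j$ in $\CR_{\le k}$. As $\langle\psi_j\rangle=0$, no $\psi_j$ is constant. For generic $b\in\C$, Hurwitz's theorem provides $\sum_j\deg\psi_j$ solutions of $\phi_\delta=b$. Hence $\deg\phi_\delta=k$, and each $\psi_j$ is a M\"obius map of mean zero, that is, a rotation. In particular, $\Psi^\delta$ has no zeros on $\CR_{\le k-1}$ when $\delta$ is small.

If moreover $\phi_\delta\in\CP$, then $\phi_\delta(\infty)=0$, and so
\[
\frac1{\phi_\delta-b}=-\frac1b+\sum_{j=1}^k\frac{\beta_j}{z-z_j},\qquad z_j=q_j+O(\delta),\quad\beta_j=O(\delta).
\]
It follows that the rescalings converge locally uniformly on $\C$ and that $\psi_j(\infty)=0$. As the residues of $\phi_\delta$ are positive, $\psi_j(\zeta)=1/\zeta$. For small $\delta$, all zeros of $\Psi^\delta$ in $\CP$ therefore lie in the interior of the set
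\[
\Big\{\sum_j\frac{\delta\varrho_j}{z-q_j-\delta p_j}:\ |\varrho_j-1|\le\tfrac12,\ |p_j|\le1\Big\}.
\]

On this set, $\Psi^\delta$ converges uniformly to the product of $k$ copies of the map $(\varrho,p)\mapsto\langle\varrho/(\zeta-p)\rangle$, whose only zero is $(1,0)$. This zero is nondegenerate: a conformal vector field of mean zero is Killing, and no nonzero field $(a\zeta+p)\del_\zeta$ with $a\in\R$ is Killing. So $\Psi^\delta$ has odd degree for small $\delta$. Fix such a $\delta$.

\smallskip
\emph{Step 3: general position.} Suppose that $\Psi$ has no zero. By equivariance, it sends the constant map $x$ to $(m_1x,\dots,m_kx)$ for a fixed $m\in\R^k\setminus\{0\}$. Composing with an element of $GL_k(\R)$, we may assume that $\Psi=\Psi^\delta$ on constants. The zeros of $\Psi_\theta=(1-\theta)\Psi+\theta\Psi^\delta$, $\theta\in[0,1]$, then form a compact set of nonconstant maps.

For nonconstant $\phi$, the vectors $\langle\varphi\phi\rangle$, with $\varphi\in\mathrm C(\Sp)$, span $\R^3$. So there is a tame map $\Xi=(\langle\varphi_i\phi\rangle)_{i\le N}$ such that the open invariant set $\mathcal V$ on which its components span $\R^3$ contains all those zeros.

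For a real $k\times N$ matrix $A$, consider $\Psi_\theta+A\Xi$. If $A$ is small, this has no zeros outside $\mathcal V$. In $\mathcal V\cap\CR_d$, with $1\le d\le k-1$, it suffices to look for zeros on countably many local slices of the action, each of dimension $4d-1$. There the equation $\Psi_\theta+A\Xi=0$ expresses $3k$ entries of $A$ as locally Lipschitz functions of $(\phi,\theta)$ and of the other entries. Since $k\le3$,
\[
(4d-1)+1\le4k-4<3k,
\]
so the matrices $A$ for which such a zero exists form a null set.

For a small $A$ outside this set, linear paths connect $\Psi$, $\Psi+A\Xi$, $\Psi^\delta+A\Xi$ and $\Psi^\delta$ without zeros on $\CR_{\le k-1}$. Hence $\Psi$ has odd degree, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trial}(1)]
The map $\phi\mapsto(\int u_\phi\de\nu_j)_{j\le k}$ is continuous on $\CR_{\le k}$ by dominated convergence, because the $\nu_j$ have no atoms. It is tame since $F$ is Lipschitz and equivariant. Apply Lemma \ref{lem:BU} and Proposition \ref{prop:calib}.
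\end{proof}

\section{Hersch's renormalisation with matrices}\label{sec:matrix}

\subsection{A family of conformal spheres}

Let $A$ be a real $3k\times k$ matrix with $\|A\|<1$, and let $e\in\R^k$ be a unit vector. For $\zeta\in\Sp\subset\R^3$, define $m(\zeta)\in\R^k$ and $v(\zeta)=v_{A,e}(\zeta)\in\R^{3k}$ by
\begin{equation}\label{eq:julia}
\begin{pmatrix}m\\ v\end{pmatrix}=
\begin{pmatrix}A^T&(1-A^TA)^{1/2}\\ (1-AA^T)^{1/2}&-A\end{pmatrix}
\begin{pmatrix}\zeta\otimes m\\ e\end{pmatrix}.
\end{equation}
Write $A^T=(A_1,A_2,A_3)$ in $k\times k$ blocks. The first line says that $Ym=e$, where
\[
Y(\zeta)=(1-A^TA)^{-1/2}\Big(1-\sum_a\zeta_aA_a\Big)=:Y_0+\sum_a\zeta_aY_a .
\]
The matrix $Y$ is invertible, so $m$ is smooth and nowhere zero. Note that
\begin{equation}\label{eq:lorentz}
Y_0Y_0^T-\sum_aY_aY_a^T=1 .
\end{equation}

\begin{prop}\label{prop:willmore}
The map $v$ is a conformal immersion of $\Sp$ into the unit sphere of $\R^{3k}$, with $|\rd v|^2=2|m|^2$, and
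\[
\int_{\Sp}\frac{|\Delta v|^2}{|\rd v|^2}\le8\pi k .
\]
\end{prop}

\begin{proof}
The matrix in \eqref{eq:julia} is orthogonal, so $|v|=1$. Let $\del_1,\del_2$ be an orthonormal frame of the round sphere. Differentiating \eqref{eq:julia} gives $\del_iv\cdot\del_jv=|m|^2\delta_{ij}$. Since
\[
\Delta(\zeta\otimes m)=\zeta\otimes(\Delta m-2m)+2\sum_i\del_i\zeta\otimes\del_im,
\]
it also gives
\begin{equation}\label{eq:lapv}
\tfrac14|\Delta v|^2=|m|^2-m\cdot\Delta m+|\rd m|^2 .
\end{equation}

Put $W_i=Y^{-1}\del_iY$ and $N=1-Y^{-1}Y_0$, so that $\Delta Y=-2YN$. As $\zeta,\del_1\zeta,\del_2\zeta$ are orthonormal, \eqref{eq:lorentz} becomes
\begin{equation}\label{eq:YY}
Y^{-1}Y^{-T}=1-N-N^T-\sum_iW_iW_i^T .
\end{equation}
From $Ym=e$ we get $\del_im=-W_im$ and $\Delta m=2Nm+2\sum_iW_i^2m$. Inserting these and \eqref{eq:YY} into \eqref{eq:lapv} yields
\[
\tfrac14|\Delta v|^2=|Y^{-T}m|^2+\sum_i|(W_i-W_i^T)m|^2\le|m|^2\Big(|Y^{-1}|^2+\tfrac12\sum_i|W_i-W_i^T|^2\Big).
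\]
We used that $\|X\|^2\le\frac12|X|^2$ for a real skew-symmetric matrix $X$.

Finally, $\Delta\log|\det Y|=-2\tr N-\sum_i\tr W_i^2$. Taking the trace of \eqref{eq:YY}, we see that the last bracket equals $k+\Delta\log|\det Y|$. Its integral is $4\pi k$.
\end{proof}

\subsection{Energy estimates}

On $\overline\D$, with its flat metric, put
\[
x=v(z),\qquad y=v(1/\bar z),\qquad\ell=|x-y|,\qquad q=|\rd x|^2,\qquad\CD=\int_\D|\rd y|^2 .
\]
Write $\Delta x=-qx+H$. By conformality, $H$ is orthogonal to $x$ and to the image of $\rd x$. The integral in Proposition \ref{prop:willmore} is conformally invariant, so
\begin{equation}\label{eq:budget}
\int_\D\Big(q+\frac{|H|^2}q\Big)+\CD\le8\pi k .
\end{equation}

\begin{lemma}\label{lem:mono}
For $\kappa>0$ and $0<\theta<1$,
\[
\CM(\kappa):=\int_\D\frac{\kappa^2q}{(\kappa^2+\ell^2)^2}\le\frac{2\pi k}{1-\theta}+\frac{C_\theta}{\kappa^2}\,\CD .
\]
\end{lemma}

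\begin{proof}
Let $\chi=(\kappa^2+\ell^2)^{-1}$, $P=(x-y)\cdot\rd x=-y\cdot\rd x$ and $Q=(y-x)\cdot\rd y$. Let $y^\perp$ be the component of $y$ orthogonal to $x$ and to the image of $\rd x$. Then $\rd(\ell^2)=2(P+Q)$, and
\[
\dv P=\Big(1-\frac{\ell^2}2\Big)q-\rd x\cdot\rd y-y^\perp\cdot H,\qquad
2|P|^2=q\Big(\ell^2-\frac{\ell^4}4-|y^\perp|^2\Big).
\]
Since $|P||Q|\le\ell^2\sqrt q\,|\rd y|$, it follows that
\begin{align*}
\dv(\chi P)&\ge\chi^2q\Big(\kappa^2-\frac{\kappa^2\ell^2}2-\frac{\ell^4}4+|y^\perp|^2\Big)-\chi|y^\perp||H|-3\chi\sqrt q\,|\rd y|\\
&\ge(1-\theta)\kappa^2\chi^2q-\frac14\Big(q+\frac{|H|^2}q\Big)-\frac9{4\theta\kappa^2}|\rd y|^2 .
\end{align*}
The form $P$ vanishes on $\del\D$, where $x=y$. Integrate and use \eqref{eq:budget}.
\end{proof}

\begin{prop}\label{prop:energy}
For small $\eps>0$ there is a smooth function $\varrho_\eps:[0,2]\to[1,1+\eps]$, depending only on $\eps$, such that $\varrho_\eps(0)=1+\eps$ and all the maps
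\[
u_{A,e}:=\varrho_\eps(\ell)\,x
\]
satisfy the energy bound \eqref{eq:trialasymp}.
\end{prop}

\begin{proof}
Fix $\theta\in(0,1/8)$, and let $\kappa_1=\eps^{1-\theta}$, $\kappa_0=\eps^{1/2+\theta}$ and
\[
L=\log(\kappa_0/\kappa_1)=(\tfrac12-2\theta)\log(1/\eps).
\]
Take $\varrho_\eps=1+\eps\psi$, where
\[
\psi(\ell)=\frac1L\int_{\kappa_1}^{\kappa_0}\frac{\kappa\de\kappa}{\kappa^2+\ell^2}.
\]
Then $\psi(0)=1$. For small $\eps$ and $0\le\ell\le2$,
\[
\psi\le\frac{\kappa_0^2}{\kappa_0^2+\ell^2}\le20\kappa_0^2\int_{\kappa_0}^1\frac{\kappa\de\kappa}{(\kappa^2+\ell^2)^2},
\qquad
\psi'^2\le\frac1{L^2}\int_{\kappa_1}^{\kappa_0}\frac{2\kappa\de\kappa}{(\kappa^2+\ell^2)^2}\le\frac1{\kappa_1^2}.
\]
Since $x$ is conformal, $|\rd\ell|^2\le(1+\theta)q/2+C_\theta|\rd y|^2$. Lemma \ref{lem:mono} now gives
\begin{align*}
\int_\D\psi(\ell)q&\le20\kappa_0^2\int_{\kappa_0}^1\CM(\kappa)\frac{\rd\kappa}\kappa\le C_\theta\Big(k\kappa_0^2\log\frac1{\kappa_0}+\CD\Big),\\
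\int_\D|\rd\psi(\ell)|^2&\le\frac{1+\theta}{L^2}\int_{\kappa_1}^{\kappa_0}\CM(\kappa)\frac{\rd\kappa}\kappa+\frac{C_\theta}{\kappa_1^2}\CD\le\frac{1+\theta}{1-\theta}\,\frac{2\pi k}L+\frac{C_\theta}{\kappa_1^2}\CD .
\end{align*}
We have $|\rd u_{A,e}|^2\le(1+3\eps\psi)q+\eps^2|\rd\psi(\ell)|^2$, and $\int_\D q\le8\pi k-\CD$ by \eqref{eq:budget}. Therefore
\[
\int_\D|\rd u_{A,e}|^2\le8\pi k+\frac{1+\theta}{1-\theta}\,\frac{2\pi k\eps^2}L+C_\theta k\eps^{2+2\theta}\log\frac1\eps-(1-C_\theta\eps^{2\theta})\CD .
\]
For small $\eps$ the last term may be dropped. Letting $\theta\to0$ slowly enough with $\eps$ gives \eqref{eq:trialasymp}.
\end{proof}

\subsection{Orthogonality}

\begin{proof}[Proof of Theorem \ref{thm:trial}(2)]
The maps $u_{A,e}$ are $(1+\eps)$-trial maps with the required energy. Let $\nu=(\nu_1,\dots,\nu_k)^T$ and define
\[
\Psi(A,e)=\int u_{A,e}\de\nu^T\in\R^{3k\times k},\qquad n(A,e)=\int\varrho_\eps(\ell)\de\nu\in\R^k .
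\]
We must show that $\inf\|\Psi\|=0$.

The first coordinate of $n$ is positive. Let $\mathbb S_+$ be the closed hemisphere of unit vectors with nonnegative first coordinate. For $0<\delta<1$, let $\Pi$ be the nearest-point projection, for the Hilbert--Schmidt norm, onto the convex set $\mathcal K=\{\|A\|\le1-\delta\}$. By Brouwer's theorem, the map
\[
(A,e)\longmapsto\big(\Pi(A+\Psi),\ n/|n|\big)
\]
has a fixed point in $\mathcal K\times\mathbb S_+$. At this point, $e=n/|n|$ and $A$ maximises $\tr(\Psi^TA)$ over $\mathcal K$.

Suppose that $\Psi\ne0$ there, and let $a\in\R^k$, $b\in\R^{3k}$ be unit singular vectors with $b^T\Psi a=\|\Psi\|$. The singular value decomposition of $\Psi$ and the maximality of $A$ force $b^TAa=1-\delta$. Hence $Aa=(1-\delta)b$ and $A^Tb=(1-\delta)a$. The second line of \eqref{eq:julia} then gives
\[
b\cdot v=-(1-\delta)\,a\cdot e+\varphi_\delta,\qquad\varphi_\delta=\sqrt{2\delta-\delta^2}\;b\cdot(\zeta\otimes m).
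\]
Consequently
\[
\|\Psi\|=-(1-\delta)|n|(a\cdot e)^2+\int\varrho_\eps(\ell)\varphi_\delta\de(a\cdot\nu)\le\Big|\int\varrho_\eps(\ell)\varphi_\delta\de\nu\Big| .
\]

By Proposition \ref{prop:willmore}, $\int_{\Sp}|\rd v|^2=2\int_{\Sp}|m|^2\le8\pi k$. Also $|\varphi_\delta|\le2$. The functions $\varrho_\eps(\ell)\varphi_\delta$ are thus bounded in $\RW^{1,2}(\D)$ and tend to $0$ in $\RL^2(\D)$ as $\delta\to0$. They converge weakly to $0$ in $\RW^{1,2}(\D)$, and so $\|\Psi\|\to0$.
\end{proof}

\section{Homogenisation}\label{sec:hom}

It remains to prove that $\Sigma_k(\eta)\ge k\Phi(\eta)$ for all $k$. Let $t$ correspond to $\eta$ in \eqref{eq:Phi}, and fix $\delta>0$.

\subsection{Superposition of extremal measures}

Let $\mathcal X=\RW^{1,2}(\D)/\R$, with the Dirichlet norm. The variance $\min_{a\in\R}\int(u-a)^2\de\mu_t$ is the quadratic form of a compact operator $T$ on $\mathcal X$, and $0\le T\le1$ by Lemma \ref{lem:poincare}.

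Let $\psi$ be a hyperbolic automorphism of $\D$. The operator $Ou=u\circ\psi$ is orthogonal on $\mathcal X$. Its powers $O^n$ tend weakly to $0$ as $|n|\to\infty$, since $\nabla(u\circ\psi^n)\to0$ locally uniformly for $u\in\mathrm C^1(\overline\D)$. By compactness of $T$,
\[
\Big\|\sum_{j=1}^kO^{-nj}TO^{nj}\Big\|=\Big\|\big(T^{1/2}O^{n(i-j)}T^{1/2}\big)_{i,j\le k}\Big\|\xrightarrow{n\to\infty}\|T\|\le1 .
\]
Fix $n$ large, and put $\mu^j=(\psi^{nj})_*\mu_t$ and $\mu=\sum_{j\le k}\mu^j$. Then
\begin{equation}\label{eq:gap}
\int u^2\de\mu\le(1+\delta)\int_\D|\nabla u|^2\qquad\text{whenever }\int u\de\mu^j=0\text{ for all }j\le k .
\end{equation}
We can write $\mu=\beta\de x+\rho\de\vartheta|_{\del\D}$, where $\beta\ge0$ is bounded with compact support in $\D$ and $\rho$ is smooth and positive. The two parts have masses $kI$ and $kB$.

\subsection{Construction of perforated surfaces}

Tile the plane by squares $Z$ of side $\eps$. From each square with $\int_Z\beta>0$, remove the concentric disk of radius $r_Z=\frac1{2\pi}\int_Z\beta=O(\eps^2)$. For small $\eps$ this leaves a smooth surface $M^\eps\subset\overline\D$.

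Equip $M^\eps$ with a fixed conformal metric $g$ which is Euclidean near $\operatorname{supp}\beta$ and has length element $\rho\de\vartheta$ on $\del\D$. Let $\mu^\eps$ be its boundary length measure. The total length is $k\Phi(\eta)$, and $\del\D$ carries exactly the fraction $\eta$ of it.

Radial integration and the Poincar\'e inequality show that the means of a function $\varphi$ over $Z$ and over the boundary of its hole differ by $O(r_Z^{-1/3})\|\nabla\varphi\|_{\RL^{3/2}(Z)}$. Hence
\[
\int_Z\varphi\de(\mu^\eps-\mu)=O(\eps^{4/3})\|\nabla\varphi\|_{\RL^{3/2}(Z)}.
\]
Summing over $O(\eps^{-2})$ squares by H\"older's inequality, with $\varphi=u^2$, gives
\begin{equation}\label{eq:conv}
\int u^2\de(\mu^\eps-\mu)=O(\eps^{2/3})\|u\|^2_{\RW^{1,2}(\D)} .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:exact}]
We extend functions on $M^\eps$ harmonically into the holes. By scaling on the annuli of radii $r_Z$ and $2r_Z$, this multiplies the Dirichlet energy by at most an absolute constant.

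In the span of the first $k+1$ Steklov eigenfunctions of $(M^\eps,g)$, choose $u_\eps$ with $\int u_\eps^2\de\mu^\eps=1$ and $\int u_\eps\de\mu^j=0$ for all $j\le k$. Pass to a sequence $\eps\to0$ along which $\sigma_k(M^\eps,g)\to\sigma$. We may assume that $\sigma<\infty$. The functions $u_\eps$ are then bounded in $\RW^{1,2}(\D)$, and a subsequence converges weakly to some $u$.

The limit satisfies the constraints in \eqref{eq:gap}. By \eqref{eq:conv} and compactness of the map $\RW^{1,2}(\D)\to\RL^2(\mu)$, we have $\int u^2\de\mu=1$. The area of the holes tends to zero, so $\mathbf 1_{M^\eps}\nabla u_\eps$ converges weakly to $\nabla u$, and $\int_\D|\nabla u|^2\le\sigma$.

Thus \eqref{eq:gap} gives $\sigma\ge(1+\delta)^{-1}$, and therefore $\Sigma_k(\eta)\ge k\Phi(\eta)/(1+\delta)$. Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
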